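\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PD}{PD}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\p{\partial}
\def\cR{{\mathcal R}}
\def\cG{{\mathcal G}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}

\begin{document}
\title[Transverse knots and the affine Bennequin inequality]
{Transverse knots in hyperbolic $3$-manifolds and the affine Bennequin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bennequin inequality bounds the self-linking numbers of the transverse representatives of a null-homologous knot in a tight contact $3$-manifold. Chernov proposed that his affine self-linking numbers should obey such a bound for all knots. We show that this fails: there are Stein fillable hyperbolic $3$-manifolds in which every knot that is not rationally null-homologous has transverse representatives of arbitrarily large affine self-linking number.

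We also find the correct inequality, for every tight contact structure $\xi$ on a closed hyperbolic $3$-manifold $M$. Contactomorphisms that are smoothly isotopic to the identity shift rotation numbers by a lattice $\cR(\xi)\subset H^1(M;\Z)$, and we prove that $\tb+|\rot|$ is bounded on each link type modulo these shifts. Hence the transverse self-linking number is bounded on a link type if and only if $\cR(\xi)$ annihilates its homology class.
\end{abstract}

\maketitle

\leftline{\em \Small 2020 Mathematics Subject Classification. Primary: 57K33}
\leftline{\em \Small Keywords: transverse knots, affine self-linking numbers, Bennequin inequality}

\section{Introduction}

All manifolds and maps below are smooth. The letter $M$ stands for a closed connected oriented $3$-manifold, and $\xi$ for a positive cooriented contact structure on it. Contactomorphisms preserve the coorientation, links are oriented, and $\Diff_0(M)$ is the group of diffeomorphisms isotopic to the identity.

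A link is {\em Legendrian\/} if it is tangent to $\xi$, and {\em transverse\/} if it crosses $\xi$ positively at each of its points. If $\xi$ is tight, then a transverse link $T$ and a Legendrian link $L$ with Seifert surface $S$ satisfy
\begin{equation}\label{classical}
\slk(T)\leq-\chi(S),\qquad \tb(L)+|\rot(L)|\leq-\chi(S).
\end{equation}
These are the inequalities of Bennequin~\cite{Be} and Eliashberg~\cite{El1}. They show that the left hand sides are bounded above on every null-homologous link type.

For a homologically essential knot neither side of~\eqref{classical} is defined. Chernov~\cite{Ch1} recovered the left hand sides. He proved that if $M$ has no non-separating sphere, then different framings of a knot are never isotopic, and he constructed {\em affine self-linking numbers\/} that distinguish them. In the introduction to that paper he proposed that in a tight contact manifold these numbers should be bounded above for Legendrian and for transverse knots.

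Such bounds are known when some surface can replace the Seifert surface. Baker and Etnyre~\cite{BE} treated rationally null-homologous knots. Mrowka and Rollin~\cite{MR}, extending earlier results on Stein domains, treated knots that bound in a symplectic filling. Gospodinov~\cite{Gos} considered a knot $K$ homologous to a fixed reference knot $J$, and obtained a bound in terms of a surface spanning $K\cup J$. That bound is not uniform on the knot type of $K$, because the representatives of $K$ can be entangled with $J$ in arbitrarily complicated ways. In the opposite direction, the tight $S^1\times S^2$ has a contactomorphism that is smoothly isotopic to the identity and shifts rotation numbers; see Gompf~\cite{Go}, Ding and Geiges~\cite{DG1}, and Chen, Ding and Li~\cite{CDL}. However this manifold contains a non-separating sphere, so it lies outside Chernov's theory.

We settle the transverse problem for closed hyperbolic manifolds. First, the proposed bound is false: the phenomenon seen on $S^1\times S^2$ also occurs on Stein fillable hyperbolic manifolds (Theorem~\ref{examples}). Second, this phenomenon is the only obstruction, for every tight contact structure and every link type (Theorems~\ref{main} and~\ref{criterion}). In particular, whether the self-linking number is bounded on a knot type depends only on the rational homology class of the knot.

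The main step is to let the reference knot move. Given a sequence of Legendrian representatives of $K$, we find Legendrian links in their complements that cancel a multiple of the homology class of $K$. Along a subsequence, these links have constant contact framing and are entangled with $K$ in a constant way. The construction adapts the normal form method of Colin, Giroux and Honda~\cite{CGH}. Their finiteness theorem then identifies these links with each other by contactomorphisms, and~\eqref{classical} applies.

\section{Main results}

In this section $M$ is hyperbolic. Then $M$ is aspherical and the abelian subgroups of $\pi_1(M)$ are cyclic, so every map of a sphere or of a torus into $M$ is null-homologous.

\begin{defin}[affine invariants]\label{affine}
Choose a framed knot $K_f$ in each knot type, and let $K_f^i$ be the result of adding $i$ twists to its framing. By~\cite{Ch1}, each framed knot of this type is isotopic to $K_f^i$ for exactly one $i\in\Z$. We call $i$ its {\em affine self-linking number.}

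In each free homotopy class choose a loop and a trivialization of $\xi$ along it. Transporting by homotopies, we get a {\em reference trivialization\/} of $\xi$ along every loop. It is well defined up to homotopy, because the Euler class of $\xi$ vanishes on tori.

For a Legendrian knot $L$, let $\tb(L)$ be the affine self-linking number of the contact framing. Let $\rot(L)$ be the winding number of the velocity vector in the reference trivialization. For a transverse knot $T$, let $\slk(T)$ be the affine self-linking number of the framing given by the reference trivialization, cf.~\cite{Ch2}. For links we add up the invariants of the components.
\end{defin}

Other choices change these invariants by constants that depend only on the link type. Up to such constants, reversing the orientation preserves $\tb$ and changes the sign of $\rot$. Every transverse link is transversely isotopic to the push-off $L_+$ of a Legendrian link $L$, and $\slk(L_+)=\tb(L)-\rot(L)$.

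\begin{defin}[rotation lattice]
Let $\cG(\xi)$ be the group of contactomorphisms of $\xi$ that lie in $\Diff_0(M)$. For $g\in\cG(\xi)$, the differential of $g$ and a homotopy from the identity to $g$ give two isomorphisms $\xi\to g^*\xi$. Up to homotopy they differ by a map $M\to S^1$, that is, by a class $\rho(g)\in H^1(M;\Z)$. For every Legendrian link $L$ we have
\begin{equation}\label{shift}
\tb(g(L))=\tb(L),\qquad \rot(g(L))=\rot(L)+\rho(g)[L].
\end{equation}
Every class in $H_1(M;\Z)$ contains a Legendrian knot. So~\eqref{shift} shows that $\rho(g)$ does not depend on the homotopy, and that $\rho$ is a homomorphism. Its image $\cR(\xi)\subset H^1(M;\Z)$ is the {\em rotation lattice\/} of $\xi$.
\end{defin}

\begin{thm}\label{main}
Let $\xi$ be a tight contact structure on a closed hyperbolic $3$-manifold $M$, and let $K$ be any link in $M$. There is a constant $C$ such that every Legendrian link $L$ smoothly isotopic to $K$ satisfies
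\begin{equation}\label{inequality}
\tb(L)+\min_{\varphi\in\cR(\xi)}\bigl|\rot(L)-\varphi[K]\bigr|\leq C.
\end{equation}
\end{thm}

Section~\ref{proofmain} contains the proof. The inequality gives a complete answer to the transverse problem.

\begin{thm}\label{criterion}
For $M$, $\xi$ and $K$ as in Theorem~\ref{main} the following are equivalent:
\begin{description}
\item[1] $\slk$ is bounded above on the transverse links smoothly isotopic to $K$;
\item[2] $\tb+|\rot|$ is bounded above on the Legendrian links smoothly isotopic to $K$;
\item[3] $\varphi[K]=0$ for all $\varphi\in\cR(\xi)$.
\end{description}
\end{thm}

\begin{emf}{\em Proof of Theorem~\ref{criterion}.\/}
Theorem~\ref{main} shows that {\bf 3} implies {\bf 2}, and the formula for $\slk(L_+)$ shows that {\bf 2} implies {\bf 1}. If $\rho(g)[K]\neq0$ and $L$ is a Legendrian representative of $K$, then by~\eqref{shift} the numbers $\slk(g^k(L)_+)$, $k\in\Z$, are unbounded above. So {\bf 1} implies {\bf 3}.\qed
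\end{emf}

Thus there is a linear subspace of $H_1(M;\Q)$ such that $\slk$ is bounded exactly on the link types whose classes lie in it. The next theorem shows that this subspace can have any dimension.

\begin{thm}\label{examples}
For all integers $0\leq r\leq b$ there is a closed hyperbolic $3$-manifold $M$ with $b_1(M)=b$, carrying a contact structure $\xi$ with a Stein filling $W$, such that:
\begin{description}
\item[1] $\xi$ is trivial as a plane bundle, and $\cR(\xi)$ has rank $r$;
\item[2] $\slk$ is bounded above on the transverse representatives of a link $K$ if and only if $[K]=0$ in $H_1(W;\Q)$.
\end{description}
If $r=b\geq1$, then every knot that is not rationally null-homologous in $M$ has transverse representatives of arbitrarily large affine self-linking number.
\end{thm}

Section~\ref{proofexamples} contains the proof. A transverse stabilization lowers $\slk$ by two, so on these knot types $\slk$ takes every value of one parity.

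The inequality of Mrowka and Rollin restricts the rotation lattice of a fillable structure.

\begin{prop}\label{filling}
If $W$ is a weak symplectic filling of $(M,\xi)$, then $\cR(\xi)$ lies in the image of $H^1(W;\Q)\to H^1(M;\Q)$.
\end{prop}

\begin{emf}{\em Proof of Proposition~\ref{filling}.\/}
Represent a class in the kernel of $H_1(M;\Z)\to H_1(W;\Z)$ by a Legendrian knot $L$. It bounds a connected embedded oriented surface $S\subset W$. By the main theorem of~\cite{MR} and the nonvanishing theorem of~\cite{KM},
\[
\tb(L,S)+|\rot(L,S)|\leq-\chi(S).
\]
Here $\tb(L,S)$ is the self-intersection number of $S$ relative to the contact framing, and $\rot(L,S)$ is the value of $c_1(W)$ on $S$ relative to the velocity vector of $L$.

Let $g\in\cG(\xi)$. Adding the trace of an isotopy in a collar of $M$ turns $S$ into a surface bounded by $g^k(L)$. This preserves $\chi(S)$ and $\tb(L,S)$, and changes $\rot(L,S)$ by $k\rho(g)[L]$. The inequality holds for all $k$, so $\rho(g)[L]=0$. Hence $\rho(g)$ annihilates the kernel, as required.\qed
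\end{emf}

\begin{rem}
The homomorphism $\rho$ is constant on the components of $\cG(\xi)$. So Chernov's bound holds for all knots whenever $\xi$ is tight and $\cG(\xi)$ has finitely many components.

It also holds when $\xi$ approximates a taut foliation as in~\cite{ET}. Such a $\xi$ is one boundary component of a weak filling $M\times[0,1]$. Kill the fundamental group by attaching symplectic $2$-handles to the other component, and then cap that component off~\cite{El2}. Proposition~\ref{filling} now gives $\cR(\xi)=0$.

Our proof gives no explicit value for $C$. We do not know whether $\cR(\xi)=0$ for all universally tight $\xi$, or what the criterion should be for toroidal $M$.
\end{rem}

\section{Some results needed for the proof of Theorem~\ref{main}}

\subsection{Convex surfaces and spirals}

\begin{emf}\label{facts}{\em Standard facts.\/}
We use the following results on convex surfaces and their dividing sets $\Gamma$. See~\cite{Gi1,Ho1} for {\bf a}--{\bf d}, \cite{Ho2} for the last sentence of {\bf d}, and~\cite{Gi2} for {\bf e}.
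\begin{description}
\item[a] In a tight manifold the dividing set of a convex sphere is connected, and that of a convex disk has no closed component.
\item[b] ({\em Legendrian realization.\/}) Take disjoint closed curves and arcs on a closed convex surface, transverse to $\Gamma$, with the arcs ending on $\Gamma$. If every component of their complement meets $\Gamma$, then an isotopy of the surface inside an invariant neighborhood makes them Legendrian. Along a closed curve $c$ the contact framing then differs from the surface framing by $-\frac12|c\cap\Gamma|$.
\item[c] ({\em Edge rounding.\/}) Let two convex surfaces meet at a corner along a Legendrian curve. The endpoints of their dividing sets alternate along it. After rounding, each endpoint is joined to an adjacent one. A dividing curve that crosses the corner always turns to the same side, which is determined by the orientation of $M$.
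\item[d] ({\em Bypasses.\/}) Let $\delta$ be a Legendrian arc on a convex surface that meets $\Gamma$ in its two ends and in one more point. Pushing the surface across a bypass attached along $\delta$ changes $\Gamma$ only in a disk around $\delta$. The three parallel segments in this disk are rotated by one step, that is, by a sixth of a turn. The direction depends only on the side of the surface that contains the bypass. If this move preserves the isotopy class of $\Gamma$, then such a bypass exists on that side, in any neighborhood of the surface.
\item[e] A Legendrian graph has arbitrarily thin neighborhoods with convex boundary, whose dividing set is the boundary of a ribbon tangent to $\xi$ along the graph. Similarly, a convex surface can be tubed along a Legendrian arc that leaves it at points of $\Gamma$. The result is convex, and the tube carries two dividing arcs that follow the contact framing.
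\end{description}
\end{emf}

\begin{lem}\label{spiral}
Let $\gamma$ be the connected dividing curve of a convex sphere. Let $a$ be an arc on the sphere that meets $\gamma$ transversely at $p_1,\dots,p_k$, in this order, and is Legendrian between $p_1$ and $p_k$. Suppose that on a given side of the sphere there is no bypass along any of the subarcs $[p_i,p_{i+2}]$. If an arc of $\gamma$ joins $p_i$ to $p_j\neq p_i$ and meets $a$ nowhere else, then $|i-j|=2$, or $\{i,j\}$ is $\{1,2\}$ or $\{k-1,k\}$.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{spiral}.\/}
Outside a thin disk around $[p_i,p_{i+2}]$, the curve $\gamma$ consists of three arcs. Since $\gamma$ is connected, these form one of two patterns: the two rotations by one step of the pattern inside the disk. The patterns are distinguished by the side of $a$ on which the arc of $\gamma$ from $p_i$ to $p_{i+2}$ that avoids $p_{i+1}$ leaves $p_i$.

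The bypass move yields three curves for one pattern and one curve for the other. In the latter case a bypass exists by~\ref{facts}.d. So the side in question is the same for all $i$.

The curve $\gamma$ crosses $a$ in alternating directions. Hence the cyclic order of $(p_i,p_{i+1},p_{i+2})$ on $\gamma$ alternates with $i$. This means that $p_{i+1}$ and $p_{i+2}$ separate $p_{i+3}$ from $p_i$. By induction, the points lie on $\gamma$ in the cyclic order
\[
p_1,p_3,p_5,\dots,p_6,p_4,p_2,
\]
and the Lemma follows.\qed
\end{emf}

\subsection{Legendrian links with fixed framing}

We quote the case that we need of the relative finiteness theorem stated in the introduction of~\cite{CGH}.

\begin{thm}[Colin, Giroux, Honda]\label{CGH}
Let $V$ be a compact $3$-manifold, and let $\zeta$ be a germ of a contact structure along $\p V$ for which $\p V$ is convex. Consider the tight contact structures on $V$ that equal $\zeta$ near $\p V$ and have zero Giroux torsion. They form finitely many orbits under the group generated by the diffeomorphisms isotopic to the identity relative to $\p V$ and by the Dehn twists along tori in the interior of $V$.
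\end{thm}

\begin{lem}\label{finite}
Let $M$ be hyperbolic and $\xi$ tight. Let $J_1,J_2,\dots$ be Legendrian links that are isotopic as framed links with their contact framings. Then infinitely many of them lie in one orbit of $\cG(\xi)$.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{finite}.\/}
Let $N$ be a standard closed neighborhood of $J_1$ with convex boundary. By the Legendrian neighborhood theorem there are $f_m\in\Diff_0(M)$ such that $f_m(J_1)=J_m$ and all the $f_m^*\xi$ agree near $N$.

A tight structure on an irreducible atoroidal manifold has zero Giroux torsion, see the introduction of~\cite{CGH}. So Theorem~\ref{CGH} applies to the exterior of $N$. It shows that infinitely many of the $f_m^*\xi$ are related by diffeomorphisms of $M$ that fix $N$. The corresponding links $J_m$ are therefore the images of one of them under contactomorphisms $k_m$ of $\xi$.

The group $\pi_0\Diff(M)$ is finite, by Mostow rigidity and~\cite{GMT}. Hence infinitely many $k_m$ are smoothly isotopic to each other, and their quotients lie in $\cG(\xi)$.\qed
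\end{emf}

\begin{lem}\label{nullhomologous}
Let $M$ be hyperbolic and $\xi$ tight. The invariant $\slk$ of Definition~\ref{affine} is bounded above on every link type whose total class in $H_1(M;\Z)$ is zero.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{nullhomologous}.\/}
Fix a link of this type, a Seifert surface $S$ without closed components, and a trivialization of $\xi$ over $S$. Transport these data by an isotopy to a transverse representative $T$. On each component of $T$ consider two integers: the affine self-linking number of the Seifert framing, and the difference between the transported and the reference trivializations. Neither depends on $T$. So $\slk(T)$ differs by a constant from the classical self-linking number, which is bounded by~\eqref{classical}.\qed
\end{emf}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We deduce Theorem~\ref{main} from the following statement, in which $M$ need not be hyperbolic.

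\begin{thm}\label{technical}
Let $\xi$ be a tight contact structure on $M$. Let $K$ be a link that has zero intersection number with every map of a sphere or of a torus into $M$. Let $L_1,L_2,\dots$ be Legendrian links smoothly isotopic to $K$. Then there are an integer $q\geq1$ and a framed link $J\subset M\setminus K$, possibly empty, such that:
\begin{description}
\item[1] $q[K]+[J]=0$ in $H_1(M;\Z)$;
\item[2] for infinitely many $m$ there is $h_m\in\Diff_0(M)$ that takes $K$ to $L_m$ and takes $J$ to a Legendrian link with its contact framing.
\end{description}
\end{thm}

Assume this for now. Suppose that the left hand side of~\eqref{inequality} tends to $+\infty$ along a sequence $L_m$. Apply Theorem~\ref{technical}, and then Lemma~\ref{finite}. After passing to a subsequence we get $g_m\in\cG(\xi)$ such that $g_mh_m(J)$ is one fixed Legendrian link $J'$. By~\eqref{shift}, replacing $L_m$ by $g_m(L_m)$ does not change the left hand side of~\eqref{inequality}. So we may assume that $h_m(K)=L_m$ and $h_m(J)=J'$ for all $m$.

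Fix a framing of $K$ and carry it to $L_m$ by $h_m$. Let $B_m$ be the union of $J'_+$ and of $q$ copies of $(L_m)_+$ that are parallel in this framing. If the copies are close enough to $(L_m)_+$, then each is transverse and transversely isotopic to $(L_m)_+$. The links $B_m$ are null-homologous and all have the same link type. By Lemma~\ref{nullhomologous} the numbers
\[
\slk(B_m)=q\bigl(\tb(L_m)-\rot(L_m)\bigr)+\slk(J'_+)
\]
are bounded above. The same argument with all orientations reversed bounds $\tb(L_m)+\rot(L_m)$. Hence $\tb(L_m)+|\rot(L_m)|$ is bounded above. Since $0\in\cR(\xi)$, this contradicts the choice of the $L_m$.

It remains to prove Theorem~\ref{technical}.

\subsection{A normal form for the complement of a Legendrian link}

\begin{emf}{\em Handles.\/}
Fix a simplicial triangulation of $M$ with $K$ in its $1$-skeleton. Let $H$ be a regular neighborhood of the $1$-skeleton. It consists of a ball for each vertex and a handle $D^2\times[0,1]$ for each edge $e$. The handle meets $\Sigma=\p H$ in an annulus $A_e=\p D^2\times[0,1]$, with coordinates $\theta\in\R/2\pi\Z$ and $t\in[0,1]$. Let $X$ be the closure of $M\setminus H$.

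A $2$-simplex $f$ meets $X$ in a hexagon $D_f$. Its three {\em long sides\/} are segments $\theta=\mathrm{const}$ in the annuli, and its three {\em short sides\/} lie on the balls.

A $3$-simplex $\sigma$ meets $X$ in a ball $Q_\sigma$. Its boundary consists of four hexagons, four triangles, and six {\em strips.} A strip is the part of an annulus $A_e$ between two consecutive long sides. The {\em midline\/} of a strip is the segment $\theta=\mathrm{const}$ that bisects it. We arrange that $\theta\notin\pi\Z$ on all long sides and midlines.

Modify the $1$-skeleton inside the balls, keeping $K$ fixed, so that at each vertex the edges leave in distinct directions of one plane. Call the resulting graph $\Theta$. Choose an oriented ribbon $\Omega$ with spine $\Theta$, properly embedded in $H$, that meets each handle in the band $\theta\in\pi\Z$. Put $\Gamma_0=\p\Omega$. After an isotopy away from the annuli, $\Gamma_0$ is transverse to the short sides and meets each of them.

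For a collection of integers $n=(n_e)$, let $\Gamma_n$ be equal to $\Gamma_0$ outside the annuli, and to the pair of arcs
\[
\theta\equiv2\pi n_et\pmod\pi
\]
in $A_e$. From now on {\em bounded\/} and $O(1)$ refer to constants that depend only on the triangulation and on $\Gamma_0$.
\end{emf}

\begin{lem}\label{position}
Let $L$ be a Legendrian link smoothly isotopic to $K$. There are $h\in\Diff_0(M)$ and $n$ such that $h(K)=L$ and the following hold for $h^*\xi$:
\begin{description}
\item[1] $\Sigma$ is convex with dividing set $\Gamma_n$;
\item[2] the curves $\p D_f$ are Legendrian, and so is each midline between its first and its last point on $\Gamma_n$;
\item[3] there is no bypass for $\Sigma$ in $X$ attached along a subarc of a midline.
\end{description}
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{position}.\/}
Take $h\in\Diff_0(M)$ with $h(K)=L$. Isotope it so that at the vertices it takes the oriented tangent planes of $\Omega$ to $\xi$. Then approximate the edges of $h(\Theta)$ that are not in $L$ by Legendrian arcs. The ribbon of this Legendrian graph is obtained from $h(\Omega)$ by inserting full twists into the bands. So by~\ref{facts}.e we can achieve {\bf 1} for some $n$.

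Among all pairs $(h,n)$ that satisfy $h(K)=L$ and {\bf 1}, choose one with minimal $\sum|n_e|$. Legendrian realization gives {\bf 2} without changing $n$.

Suppose that a bypass as in {\bf 3} is attached in $A_e$. The two ends of its attaching arc are joined by one full turn of an arc of $\Gamma_n$. Depending on the sign of $n_e$, the bypass move does one of two things.

It may remove one full turn from both arcs of $\Gamma_n\cap A_e$. This lowers $|n_e|$ by one through an isotopy that fixes $K$, contrary to minimality.

Or it may close up that turn into a dividing curve parallel to the core of $A_e$. A nearby parallel curve misses the dividing set and does not separate the surface, so it can be Legendrian realized. Its contact framing is then the framing given by a meridian disk of the handle. This contradicts tightness.\qed
\end{emf}

\begin{emf}{\em Chords, heights and passages.\/}
Fix $h$ as in Lemma~\ref{position} and work with $h^*\xi$. Make the hexagons $D_f$ convex, absorbing this isotopy into $h$. Their dividing sets consist of arcs, which we call {\em chords.}

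Remove thin invariant neighborhoods $D_f\times[-1,1]$ from $X$ and round the corners. In each $Q_\sigma$ we obtain a convex sphere $S_\sigma$, which we identify with $\p Q_\sigma$. Its dividing curve $\gamma_\sigma$ is connected. It is made of chords and of arcs of $\Gamma_n$, joined as in~\ref{facts}.c, and it enters the triangles. By Lemma~\ref{position}, Lemma~\ref{spiral} applies to every midline.

An orientation of $e$ determines a {\em height\/} function $\pm2\pi|n_e|t$ on $A_e$, with the sign chosen so that it grows along $e$. Consecutive points of $\Gamma_n$ on a long side or on a midline differ in height by $\pi$. We place the ends of the chords halfway between consecutive points of $\Gamma_n$ on the long sides. A point of $A_e$ is {\em inner\/} if its height differs by more than $10\pi$ from the heights of both boundary circles.

{\em No chord has two inner ends on the same long side.} Otherwise some such chord has adjacent ends. Following $\gamma_\sigma$ from these ends to the midline of the neighboring strip, we reach adjacent points $p_i$, $p_{i+1}$. They are not among the first two or the last two points of $\gamma_\sigma$ on the midline. This contradicts Lemma~\ref{spiral}.

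Call a chord {\em normal\/} if both its ends are inner. The number of the other chords is bounded. The normal chords that join two given long sides of a hexagon form a {\em family.} They are parallel and consecutive, since every chord between two of them is again normal.

The midlines cut $\gamma_\sigma$ into arcs called {\em passages.} A passage is {\em normal\/} if it contains a normal chord. It then consists of this chord and of two arcs, each crossing half of a strip. The normal passages of one family join consecutive points of one midline to consecutive points of another. All the other passages together contain a bounded number of chords and arcs.
\end{emf}

\begin{defin}[turns]
A $3$-simplex $\sigma$ has seven types of {\em normal disks\/}: four triangles and three quadrilaterals. Each family in a face of $\sigma$ is parallel to a side of exactly one triangle and exactly one quadrilateral of $\sigma$.

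For each type $P$ fix a corner of $P$ and a direction on $\p P$. A {\em $P$-turn\/} is an arc of $\gamma_\sigma$ made of three or four normal passages, which starts on the midline at the chosen corner and follows the sides of $P$ once in the chosen direction. Let $w_P$ be the number of $P$-turns.
\end{defin}

Each family identifies an interval of points on one midline with an interval on another. So the $P$-turns start at consecutive points and run parallel to each other.

\begin{lem}\label{turns}
\begin{description}
\item[1] The heights of the two ends of a turn differ by $2\pi$.
\item[2] All but a bounded number of passages lie in exactly one turn.
\item[3] Let a family $\cF$ be parallel to sides of the triangle $P$ and of the quadrilateral $P'$ in $\sigma$. Then $|\cF|=w_P+w_{P'}+O(1)$.
\end{description}
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{turns}.\/}
The two ends of a turn are distinct, since $\gamma_\sigma$ is connected and enters the triangles. They lie on one midline, which the turn meets nowhere else. The curve $\gamma_\sigma$ crosses this midline in the same direction at both ends. So Lemma~\ref{spiral} gives {\bf 1}.

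To prove {\bf 2}, remove from $\gamma_\sigma$ the passages that are not normal, and also the first two and the last two passages of each family. A bounded number of arcs remain. Take one of them with at least six passages, and let $x_0,x_1,\dots$ be its successive points on the midlines.

There are only six midlines, so two of these points lie on the same midline. Choose such a pair $x_i,x_j$ with $j-i>0$ minimal. These points are ends of normal passages, so they are not among the first two or the last two on their midline. By Lemma~\ref{spiral} they are two steps apart on it, and hence $\gamma_\sigma$ crosses it in the same direction at both. The passages from $x_i$ to $x_j$ therefore trace a closed path without repeated edges in the graph dual to $\p\sigma$. That graph is trivalent and has four vertices, so the path is a cycle of length three or four. In other words, the passages follow the boundary of a normal disk $P$.

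The passage that starts at $x_i$ is not among the first two or the last two of its family. So the passage that starts at $x_j$ belongs to the same family, and its other end is two steps from $x_{i+1}$. Repeating this forwards and backwards, we see that the whole arc follows $\p P$ periodically. Each of its passages, except possibly the first four and the last four, lies in exactly one turn. This proves {\bf 2}.

Every $P$-turn and every $P'$-turn contains exactly one passage of $\cF$. No other turn contains one, and no passage lies in more than two turns. So {\bf 3} follows from {\bf 2}.\qed
\end{emf}

\begin{emf}\label{annuli}{\em Spiral annuli.\/}
Suppose that $w_P\geq100$. Two consecutive $P$-turns cobound a thin band in $S_\sigma$. Let $\cA_P$ be the union of these bands, with the first ten and the last ten omitted. By Lemma~\ref{turns}.1 the end of each band is the beginning of the band two places away. Hence $\cA_P$ is an annulus whose core follows $\p P$.

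The annuli of different types are disjoint. Indeed, if two of them meet, then they share a point of $\gamma_\sigma$. But from a point of $\cA_P$ the curve $\gamma_\sigma$ follows $\p P$ for at least one full turn in both directions, and this determines $P$.
\end{emf}

The next Lemma is a discrete Gauss--Bonnet formula.

\begin{lem}\label{euler}
Let $\Phi$ be a closed connected surface glued from copies of cooriented normal disks $P$ with $w_P>0$. Assume that:
\begin{description}
\item[a] glued sides have the same type and the same coorientation, and come from the two different $3$-simplices adjacent to their face;
\item[b] each vertex of $\Phi$ has exactly one corner in each $3$-simplex around the corresponding edge.
\end{description}
Then $\Phi$ is a sphere or a torus.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{euler}.\/}
The coorientations orient the disks and their boundaries, and by {\bf a} they orient $\Phi$. Take a disk $P$ of $\Phi$. Orient each edge that it crosses by the coorientation of $P$, and measure heights accordingly. We follow a $P$-turn in the direction of $\p P$ and record how the height changes.

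Along a chord the height changes by a number $s(c)$ that depends only on the directed cooriented side $c$ of $P$. This is because the chords of a family are parallel, and their ends are spaced by $\pi$ on both long sides. Reversing the direction of $c$ changes the sign of $s(c)$.

At a corner of $P$ the turn crosses a strip, of angular width $\alpha$ say, and two rounded edges. Along the strip the height changes by $\varepsilon\alpha$, where $\varepsilon=\pm1$ depends only on the oriented edge. Each rounded edge changes the height by $\eta\pi/2$, with $\eta=\pm1$. The sign $\eta$ is the same for all corners of all disks. Indeed, by~\ref{facts}.c the dividing curve always turns to the same side, and on $S_\sigma$ the coorientation of $P$ always points to the same side of the oriented curve $\p P$.

Lemma~\ref{turns}.1 now gives
\begin{equation}\label{holonomy}
\sum_{\text{sides}}s(c)+\sum_{\text{corners}}(\eta\pi+\varepsilon\alpha)=\pm2\pi.
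\end{equation}
Let $\Phi$ have $c_0$ vertices, $c_1$ edges and $c_2$ disks, and add up~\eqref{holonomy} over the disks. The terms $s(c)$ cancel in pairs. There are $2c_1$ corners, so the terms $\eta\pi$ add up to $\pm2\pi c_1$. By {\bf b} the terms $\varepsilon\alpha$ at each vertex add up to $\pm2\pi$. Therefore $2\pi c_1\leq2\pi c_0+2\pi c_2$, that is, $\chi(\Phi)\geq0$.\qed
\end{emf}

\subsection{Proof of Theorem~\ref{technical}}

Put each $L_m$ in the above normal form, by a diffeomorphism $h_m$. Pass to a subsequence on which each $w_P$ is either constant or tends to infinity. In the second case call $P$ {\em large,} and assume that $w_P\geq100$ for all $m$. From here on, bounds may depend on the subsequence but not on $m$.

Call a family {\em large\/} if its size tends to infinity. By Lemma~\ref{turns}.3, in each of the two adjacent $3$-simplices this happens exactly when the family is parallel to a side of a large disk. The other families have bounded size.

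For each large family take the {\em rectangle\/} in its hexagon that lies between its second and its next-to-last chord. The annuli $\cA_P$ of the large disks meet the hexagons only inside these rectangles. Span the cores of these annuli by disjoint disks $D_P\subset Q_\sigma$. Let $Y$ be the union of $H$, the rectangles, and the disks $D_P$.

\begin{lem}\label{homology}
The class $[K]$ lies in the image of $H_1(M\setminus Y;\Q)\to H_1(M;\Q)$.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{homology}.\/}
Consider the exact sequence with rational coefficients
\[
H_1(M\setminus Y)\to H_1(M)\to H_1(M,M\setminus Y)\cong H^2(Y).
\]
Its second map is given by intersection numbers. So it suffices to show that for every $z\in H_2(Y;\Z)$ the class $2z$ is represented by spheres and tori.

Fix a coorientation of each large disk. The union of $H$ and the rectangles is homotopy equivalent to a graph. Hence $z$ is determined by its coefficients $z_P$ on the $2$-cells $D_P$. Since $z$ is a cycle, the following holds for each rectangle: counted with these coefficients and with signs given by the coorientations, the disks abutting it from its two sides are equal in number.

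Now consider the unsigned {\em matching equations\/} in unknowns $u_P$ indexed by the large disks. For each rectangle they say that the sums of the $u_P$ over the disks abutting it from its two sides are equal. By Lemma~\ref{turns}.3 the vector $(w_P)$ satisfies these equations up to a bounded error. So it stays at a bounded distance from their solution space, while all its coordinates tend to infinity. The solution space is rational, so it contains an integral vector $(u_P)$ with $u_P>|z_P|$ for all large $P$.

In each $Q_\sigma$ take $2u_P$ parallel copies of each $D_P$. Give $u_P+z_P$ of them the fixed coorientation and the other $u_P-z_P$ the opposite one. For each rectangle and each coorientation of it, equally many sides with this coorientation arrive from the two $3$-simplices. Glue them in the order in which they occur across the rectangle. We obtain a closed oriented surface that maps to $Y$ and represents $2z$.

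This surface satisfies condition {\bf a} of Lemma~\ref{euler}. To check {\bf b}, fix an oriented edge $e$. In each $3$-simplex around $e$, consider the corners at $e$ that are cooriented along $e$. They are linearly ordered along $e$, and the gluings preserve these orders. The only order preserving permutation of a finite ordered set is the identity. So after going once around $e$ each corner returns to itself, which is {\bf b}. By Lemma~\ref{euler} all components of the surface are spheres or tori.\qed
\end{emf}

\begin{emf}\label{surfaceF}{\em A convex surface that carries $[K]$.\/}
The rectangles cut each hexagon into disks. Each of these disks contains a chord: it contains the first or the last chord of a large family, unless it is the whole hexagon. In each disk mark a point $x$ in the interior of a chord.

The arc $\{x\}\times[-1,1]$ in the invariant neighborhood of the hexagon is Legendrian, and its contact framing is the product framing. It joins the dividing curves of two of the spheres $S_\sigma$, at points outside the annuli $\cA_P$. Tube the spheres together along all these arcs. By~\ref{facts}.e we get a closed convex surface $\widehat F\subset X$. Let $F$ be $\widehat F$ with the interiors of the annuli $\cA_P$ of the large disks removed.

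The disks $D_P$ cut each $Q_\sigma$ into balls. The space $M\setminus Y$ is obtained by gluing these balls along the disks that contain the marked points. Each ball meets $S_\sigma\setminus\bigcup\cA_P$ in one connected planar surface. Hence every loop in $M\setminus Y$ is homotopic in $M$ to a loop in $F$. By Lemma~\ref{homology}, $[K]$ lies in the image of $H_1(F;\Q)\to H_1(M;\Q)$.

{\em The surface $F$ and the part of the dividing set that lies on it take only finitely many forms, up to isotopy of $M$ fixing $K$.} Indeed, in each hexagon there is a bounded number of rectangles, of chords outside them, and of marked points. After passing to a subsequence we may assume that these data do not depend on $m$. This also fixes the tubes and the dividing arcs on them.

By Lemma~\ref{turns}.2 only a bounded number of passages lie outside the annuli $\cA_P$. So on each $S_\sigma$ the boundaries of the annuli, together with the part of $\gamma_\sigma$ outside the annuli, consist of a bounded number of arcs. Each arc is one of the fixed chords, or lies in a rectangle, a half of a strip, or a triangle. There are only finitely many such configurations, up to isotopies of $S_\sigma$ that are fixed near the marked points. This proves the claim.

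After passing to a subsequence and composing the $h_m$ with isotopies that fix $K$, we may thus assume that $F$ and its dividing set $\Gamma_F$ do not depend on $m$.
\end{emf}

\begin{emf}{\em The link $J$.\/}
For some $q\geq1$ the class $-q[K]\in H_1(M;\Z)$ is the image of a class in $H_1(F;\Z)$. Represent the latter class by a union $J$ of disjoint oriented simple closed curves in the interior of $F$. The interior of every component of $F$ meets $\Gamma_F$. So after an isotopy, $J$ is transverse to $\Gamma_F$ and each component of $J$ meets $\Gamma_F$. Frame each component $c$ of $J$ by adding $-\frac12|c\cap\Gamma_F|$ twists to its surface framing. This framed link does not depend on $m$.

For each $m$ apply Legendrian realization to $J$ on the closed convex surface $\widehat F$. This changes $h_m$ by an isotopy supported away from $K$. By~\ref{facts}.b the link $h_m(J)$ becomes Legendrian, and its contact framing is the one just chosen. This proves Theorem~\ref{technical}, and with it Theorem~\ref{main}.\qed
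\end{emf}

\section{Proof of Theorem~\ref{examples}}\label{proofexamples}

Let $\tau$ be a nowhere zero section of a contact structure on a $3$-manifold $V$, and let $g$ be a contactomorphism of $V$. The angle from $\tau_{g(x)}$ to $dg(\tau_x)$ defines a map $V\to S^1$. Let $\rho_\tau(g)\in H^1(V;\Z)$ be its class. It depends only on the contact isotopy class of $g$. If $g$ acts trivially on $H^1(V;\Z)$, then $\rho_\tau(g^k)=k\rho_\tau(g)$. If $V$ is closed and hyperbolic and $g\in\Diff_0(V)$, then $\rho_\tau(g)=\rho(g)$, because $\tau$ can serve as the reference trivialization.

The following Lemma is a local version of the construction on $S^1\times S^2$ in~\cite{Go,DG1}.

\begin{lem}\label{twist}
Let $S\subset V$ be a convex sphere with connected dividing set. There is a contactomorphism $\psi\in\Diff_0(V)$ with $\rho_\tau(\psi)=\pm2\PD[S]$.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{twist}.\/}
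By Giroux flexibility~\cite{Gi1}, after an isotopy $S$ has a neighborhood $S^2\times[-1,1]$ with the contact form $\lambda=z\,dt+x\,dy-y\,dx$. Here $S^2$ is the unit sphere in $\R^3$.

Choose a function $\beta(t)$ equal to $0$ for $t\leq-\frac12$ and to $4\pi$ for $t\geq\frac12$. For $s\in[0,1]$ let $r_s$ rotate each sphere $S^2\times\{t\}$ about the $z$-axis through the angle $s\beta(t)$. The contact forms
\[
r_s^*\lambda=\lambda+s\beta'(t)(x^2+y^2)\,dt
\]
equal $\lambda$ for $|t|\geq\frac12$. By Gray stability there is an isotopy $\phi_s$, supported in $|t|\leq\frac12$, such that $\psi_s=r_s\phi_s$ is a contact isotopy of $S^2\times[-1,1]$.

The map $\psi_1$ is the identity for $|t|\geq\frac12$, so it extends to a contactomorphism $\psi$ of $V$. The loop of rotations through $4\pi$ is contractible in $SO(3)$, and hence $\psi\in\Diff_0(V)$.

The angle from $\tau$ to $d\psi_s(\tau)$ lifts to a continuous family of real functions on $S^2\times[-1,1]$ that vanishes for $s=0$. These functions vanish for $t\leq-\frac12$. At the north pole of $S^2\times\{1\}$, the map $\psi_s$ rotates the contact plane through $4\pi s$. So for $s=1$ the angle changes by $\pm4\pi$ across the neighborhood, and it is zero outside. This proves the Lemma.\qed
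\end{emf}

\begin{emf}{\em The manifold.\/}
Attach a Stein $2$-handle to $B^4$ along the Legendrian right-handed trefoil with $\tb=1$ and $\rot=0$. Let $W_0$ be the boundary connected sum of $B^4$, of $b-r$ copies of this Stein domain, and of $r$ copies of $S^1\times B^3$. Let $(M_0,\xi_0)$ be its contact boundary.

The $2$-handles have framing zero, so $b_1(M_0)=b$ and $b_1(W_0)=r$. By~\cite[Proposition~2.3]{Go} we have $c_1(W_0)=0$, so $\xi_0$ has a nowhere zero section $\tau$. The $S^1\times S^2$ summands of $M_0$ contain convex spheres $S_1,\dots,S_r$ whose homology classes are linearly independent. Let $\psi_1,\dots,\psi_r$ be the contactomorphisms given by Lemma~\ref{twist} for these spheres.

By a theorem of Myers~\cite{My}, $M_0$ contains a null-homotopic knot with hyperbolic complement. Let $\Lambda$ be a Legendrian representative of it. Since $\Lambda$ is null-homologous and $\xi_0$ is trivial, the classical invariants $\tb$ and $\rot$ of $\Lambda$ are defined without any choices. The knot $\psi_i(\Lambda)$ is smoothly isotopic to $\Lambda$ and has the same classical invariants.

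Two smoothly isotopic Legendrian knots in any contact $3$-manifold become Legendrian isotopic after suitable stabilizations. This is~\cite[Theorem~1]{DG2}, and for $\R^3$ it is due to Fuchs and Tabachnikov~\cite{FT}. The classical invariants of $\Lambda$ and $\psi_i(\Lambda)$ agree, so the two knots receive equal numbers of stabilizations of each sign. Stabilization commutes with $\psi_i$. Hence, after stabilizing $\Lambda$ sufficiently often with both signs, we may assume that:
\begin{description}
\item[a] $\psi_i(\Lambda)$ is Legendrian isotopic to $\Lambda$ for all $i$;
\item[b] $\rot(\Lambda)=0$;
\item[c] $\tb(\Lambda)$ is negative, and surgery on $\Lambda$ with coefficient $\tb(\Lambda)-1$ is hyperbolic.
\end{description}
For {\bf c} we use Thurston's hyperbolic Dehn surgery theorem~\cite{Th}.

By {\bf a} and~\cite[Lemma~6]{DG1}, we may change each $\psi_i$ by a contact isotopy so that it is the identity near a standard neighborhood $N$ of $\Lambda$. This does not change $\rho_\tau(\psi_i)$. Let $E$ be the exterior of $N$.

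Let $(M,\xi)$ be the result of Legendrian surgery on $\Lambda$, performed inside $N$. It bounds the Stein domain $W$ obtained by attaching a $2$-handle to $W_0$ along $\Lambda$. The manifold $M$ is hyperbolic by {\bf c}. Since $\Lambda$ is null-homologous and the surgery coefficient is not zero, $b_1(M)=b$ and $b_1(W)=r$. The obstruction to extending $\tau|_E$ over the new solid torus is $\pm\rot(\Lambda)$, see~\cite[Proposition~2.3]{Go}. So by {\bf b}, $\tau|_E$ extends to a nowhere zero section of $\xi$.
\end{emf}

\begin{emf}{\em The rotation lattice.\/}
Extend $\psi_i|_E$ by the identity to a contactomorphism $g_i$ of $(M,\xi)$. Since $\pi_0\Diff(M)$ is finite, there is $k\geq1$ such that all the $g_i^k$ lie in $\cG(\xi)$. The maps $g_i^k$ and $\psi_i^k$ agree on $E$, and so do the two trivializations. Therefore
\[
\rho(g_i^k)|_E=\rho_\tau(\psi_i^k)|_E=\pm2k\PD[S_i]|_E.
\]
The restriction $H^1(M_0;\Z)\to H^1(E;\Z)$ is injective, so these $r$ classes are linearly independent. Hence $\cR(\xi)$ has rank at least $r$.

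By Proposition~\ref{filling}, $\cR(\xi)$ lies in the image of $H^1(W;\Q)$, which has dimension at most $r$. So $\cR(\xi)$ has rank $r$ and spans this image. This proves statement {\bf 1}.

It follows that $\cR(\xi)$ annihilates $[K]$ if and only if $[K]=0$ in $H_1(W;\Q)$. Statement {\bf 2} now follows from Theorem~\ref{criterion}. Finally, if $r=b$, then $\cR(\xi)$ spans $H^1(M;\Q)$, so it annihilates only the classes that vanish in $H_1(M;\Q)$.\qed
\end{emf}

\medskip
{\bf Acknowledgments.}
The idea of normalizing dividing sets with respect to a triangulation, so that their large parts spiral along normal tori, is due to Colin, Giroux and Honda~\cite{CGH}. Lemmas~\ref{spiral}, \ref{turns} and~\ref{euler} are combinatorial versions of their arguments, arranged so that the link stays fixed while its twisting is unbounded. Representing homology classes by cooriented normal surfaces, as in Lemma~\ref{homology}, follows Cooper and Tillmann~\cite{CT}. The Bennequin inequality is applied to a knot together with a homologous reference knot in~\cite{Gos}.

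\end{document}
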